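# Exact Loschmidt-echo cusps from dressed two-level systems in an interacting quasi-periodic chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** After a quench from a charge-density wave, the Loschmidt rate of interacting fermions in a strong quasi-periodic potential shows a train of cusps. These have been explained by an uncontrolled approximation of independent two-level systems. Here we analyse the full interacting chain on any fixed time interval. We evaluate the two-level prediction in closed form, at order $1/\Delta$ in the potential amplitude, and prove that its error is $O(\Delta^{-2}\log\Delta)$ uniformly in the system size. For Diophantine frequencies we then prove that the cusps are true singularities of the infinite chain at large but finite $\Delta$. The rate is real-analytic except at isolated times, where its slope jumps by a computed amount. This holds for all bounded interaction strengths outside a set whose measure is stretched-exponentially small in $\Delta$. On that set, any rounding of the cusps is similarly small.

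**Keywords:** Localization, Dynamical quantum phase transitions, Quasi-periodic systems

## 1. Introduction

Strong potentials slow the dynamics of interacting particles, and the phenomenology of many-body localization describes this through local integrals of motion [1]. Benini, Naldesi, Römer and Roscilde [2,3] identified some of these with two-level systems (2LSs), each a particle oscillating across a nearly resonant bond. Treating the 2LSs as independent, they predicted cusps in the logarithmic Loschmidt echo at times $(2m+1)\pi/J$. They found good agreement with exact diagonalization of 22 sites.

Whether the interacting chain really has these singularities, that is, dynamical quantum phase transitions [4], does not follow from that picture. A cusp occurs when a 2LS amplitude vanishes, which is exactly when the neglected couplings are relatively largest.

Later work shows why the question is delicate. For free fermions in a random potential, numerics indicate that Loschmidt zeros fill areas and cover whole time intervals [5]. Even in free chains, the rate can depend on the boundary conditions [6]. Related singularities have been studied numerically in the interacting Aubry–André chain [7], in effective localized models [8], and from the viewpoint of Rabi oscillations [9]. The rigorous cluster expansion of Ref. [10] proves analyticity at short times, before any singularity. We know of no proof of a cusp in the interacting quasi-periodic chain, and of no error bound for the 2LS approximation.

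In this work we supply both. We write the many-body amplitude exactly as the determinant of a one-body quasi-periodic matrix whose diagonal consists of the 2LS amplitudes. We then remove the off-diagonal part by a convergent iteration, which leaves exactly independent *dressed* 2LSs. Many-body localization is never assumed.

Several tools are borrowed. Proposition 1 is the Zakharov–Shabat trace formula for a rectangular pulse [11]. We also use Schrieffer–Wolff transformations [12], Boolean cumulants [13], complexification of the phase as in Herman and Avila [14], and Widom's treatment of truncated products [15]. The iteration is of KAM type [16], and tracking two zeros of an effective potential follows Bourgain [17]. The versions we need are proved below.

## 2. Model and protocol

We study the open chain of Refs. [2,3], with $J=1$ and $0<\kappa<1$:

$$
\mathcal H=\sum_{j=1}^{L-1}\Big[-\tfrac12(c_j^\dagger c_{j+1}+\text{h.c.})+Vn_jn_{j+1}\Big]-\Delta\sum_{j=1}^L\cos(2\pi\kappa j+\phi)\,n_j .
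$$

The initial state is $|\psi_0\rangle=|1010\ldots\rangle$, and the observable is

$$
\lambda_L(t)=-\frac1L\int_0^{2\pi}\frac{d\phi}{2\pi}\,\log\big|\langle\psi_0|e^{-it\mathcal H}|\psi_0\rangle\big|^2 .
$$

Apply the Jordan–Wigner map, and set $\tilde n_j=n_j$ on even sites and $\tilde n_j=1-n_j$ on odd sites. The initial state becomes the vacuum $|0\rangle$. Hopping becomes $A_j+A_j^\dagger$, where $A_j$ creates a pair on the bond $j=(j,j+1)$. The even and odd sublattices therefore always carry equally many excitations. In this sector, up to a constant,

$$
H=-\frac12\sum_j z_j(A_j+A_j^\dagger)+\sum_j\big[V-\Delta\cos(\omega j+\phi)\big]\tilde n_j-V\sum_j\tilde n_j\tilde n_{j+1},
\tag{1}
$$

with $\omega=2\pi\kappa+\pi$ and $z_j=1$. For even $L$ there is an additional boundary term $-V\tilde n_L$.

Creating an isolated pair on bond $j$ costs the energy $\delta(\theta_j)$, where

$$
\delta(\theta)=V+D\cos\theta,\qquad D=2\Delta\sin\pi\kappa,\qquad \theta_j=\phi+\omega(j+\tfrac12).
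$$

For the last bond of an even chain, $V$ is replaced by $0$ in this expression.

The amplitude $G_L=\langle0|e^{-itH}|0\rangle$ is entire in $\phi$. With $N=L-1$ bonds, define

$$
u_L(t,y)=\frac1N\int_0^{2\pi}\frac{d\phi}{2\pi}\log|G_L(t,\phi+iy)|,\qquad\text{so that}\quad \lambda_L=-\frac{2N}{L}\,u_L(t,0).
$$

By Jensen's formula, $u_L$ is convex in $y$. For odd $L$, reflecting the chain sends $\phi$ to $-\phi-\omega(L+1)$, so $u_L$ is even in $y$.

Throughout, we fix $V_0$ and a time $T\in2\pi\mathbb N$, and take $|V|\le V_0$ and $0\le t\le T$. The constants $c,C>0$ depend only on $\kappa,V_0,T$, and $\Delta$ is large in terms of these. We assume

$$
\sin 2\pi\kappa k\neq0\quad\text{for }1\le k\le11. \tag{2}
$$

This covers every irrational $\kappa$, as well as the value $0.721$ used in Ref. [3].

## 3. Results

### 3.1. Two-site clusters

The return amplitude of a single bond is

$$
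a(\delta,t)=e^{-i\delta t/2}\Big[\cos\frac{\Omega t}2+\frac{i\delta}{\Omega}\sin\frac{\Omega t}2\Big],\qquad\Omega=\sqrt{1+\delta^2}.
$$

It is entire in $\delta$. For real $\delta$ we have $|a|^2=1-\Omega^{-2}\sin^2(\Omega t/2)$, which vanishes only at $\delta=0$ and $t=t_m=(2m+1)\pi$. For $\operatorname{Im}\delta\le1$ and large $|\delta|$,

$$
a=1+\frac{it}{4\delta}+O(|\delta|^{-2}). \tag{3}
$$

For $t>t_m$, let $\chi_m(t)$ be the unique root in $(0,\pi/2)$ of $t\cos\chi-2\chi=t_m$, and set $v_m=\sin\chi_m$. This function continues analytically through $t_m$, with $v_m(t_m)=0$ and $v_m'(t_m)=1/2$.

**Proposition 1.** *For $t\ge0$,*

$$
F(t):=-\frac1\pi\int_{\mathbb R}\log|a(\delta,t)|^2\,d\delta=\frac t2-4\sum_{m\ge0:\ t_m<t}v_m(t).
$$

*Proof.* Parametrize the lower half-plane by $\delta=-i\sin\chi$ with $0<\operatorname{Re}\chi\le\pi/2$. Then

$$
a=e^{-i\delta t/2}\,\frac{\cos(\frac t2\cos\chi-\chi)}{\cos\chi},
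$$

and $a\ne0$ at $\chi=\pi/2$. A zero requires $\frac t2\cos\chi-\chi$ to be real, which forces $\chi$ to be real. The zeros are therefore $\delta=-iv_m$ with $t_m<t$, and they are simple.

Suppose $t\notin\{t_m\}$. The function $\tilde a=a\prod_m(\delta-iv_m)/(\delta+iv_m)$ has no zeros in the closed lower half-plane, and $|\tilde a|=|a|$ on the real axis. By (3),

$$
\log\tilde a=i\Big(\frac t4-2\sum_m v_m\Big)\delta^{-1}+O(\delta^{-2}).
$$

Deforming the contour to a large semicircle gives $\int\log|a|\,d\delta=-\pi(t/4-2\sum v_m)$. The times $t_m$ follow by continuity. ∎

The real zeros of $a$ are simple. By (3) and compactness, we can fix a small $\eta\le1/2$ and closed intervals $I_m$ centred at $t_m$, all independent of $\Delta$, such that for $t\in I_m$

$$
|v_m|\le\eta/4,\qquad v_m'\ge1/4,\qquad |a|\asymp\min(1,|\delta+iv_m|)\quad\text{for }|\operatorname{Im}\delta|\le2\eta .
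$$

For real $\delta$ and all $t\le T$, we also have $|a|\ge c\min(1,\min_m|t-t_m|)$.

From now on write $a(\theta)=a(\delta(\theta),t)$. We work in the strip $\Sigma=\{|\operatorname{Im}\theta|\le y_0\}$ with $y_0=\eta/D$, and take $\theta$ modulo $2\pi$. For $t\in I_m$, the even function $a(\theta)$ has exactly two zeros $\pm\theta_*$ in $\Sigma$, and

$$
\theta_*=\frac\pi2+\arcsin\frac{V+iv_m(t)}D,\qquad |a(\theta)|\asymp\min\big(1,D\operatorname{dist}(\theta,\pm\theta_*)\big). \tag{4}
$$

### 3.2. Loschmidt echo of the interacting chain

**Theorem 1.** *Under (2), for all $L\ge2$, $|V|\le V_0$ and $0\le t\le T$,*

$$
\Big|\lambda_L(t)-\frac{L-1}{L}\,\frac{F(t)}{2\Delta\sin\pi\kappa}\Big|\le C\,\frac{\log\Delta}{\Delta^2}.
$$

To leading order, the rate is thus independent of $V$ and linear in time up to the first cusp. This estimate alone would allow the cusps to be rounded. The next theorem addresses that possibility.

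**Theorem 2.** *Suppose $|\sin2\pi\kappa k|\ge c_\kappa k^{-\tau}$ for all $k\ge1$, with some $c_\kappa>0$ and $\tau\ge1$, as holds for almost every $\kappa$. Put $\mathcal E=\exp(-c\Delta^{1/(3\tau)})$. For each $|V|\le V_0$ and each $t_m<T$, there are a real-analytic function $\lambda_{\rm reg}$ and a $C^1$ function $g$ on $I_m$, satisfying*

$$
|\lambda_{\rm reg}''|\le C\Delta^2,\qquad |g-v_m|+|g'-v_m'|\le C\Delta^{-1/20},
$$

*for which the following statements hold.*

*(a) For every $V$ and every $t\in I_m$,*

$$
\limsup_{L\to\infty}\Big|\lambda_L(t)-\lambda_{\rm reg}(t)+\frac2D|g(t)|\Big|\le\mathcal E .
$$

*(b) Let $V$ lie outside a subset of $[-V_0,V_0]$, depending on $\Delta$, of measure at most $\mathcal E$. Then $\lambda=\lim_L\lambda_L$ exists on $[0,T]$, and on $I_m$ it equals $\lambda_{\rm reg}-2|g|/D$ exactly. It is real-analytic except at one time $t_m^*=t_m+O(1/\Delta)$ in each $I_m$, where*

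$$
\lambda'(t_m^*+0)-\lambda'(t_m^*-0)=-\frac{1+O(\Delta^{-1/20})}{\Delta\sin\pi\kappa}.
$$

With units restored, the leading slope jump is $-J^2/(\Delta\sin\pi\kappa)$ at every cusp.

### 3.3. Couplings between clusters

For an interval of bonds $B$, let $G_B(z)$ be the vacuum amplitude of (1) restricted to the sites of those bonds. Set $G_\emptyset=1$, and note that $G_{\{j\}}=a_j$ is the 2LS amplitude when $z_j=1$. Define

$$
e_j=D\cos\operatorname{Re}\theta_j,\qquad q_j=(1+|e_j|)^{-1}.
$$

Call bond $j$ *resonant* if $|e_j|<c_0D$, where $c_0=\frac12\min_{1\le k\le11}|\sin k\omega|$. Two resonant bonds at distance $k$ satisfy $|\sin k\omega|<2c_0$, so they are at least 12 apart. Nonresonant bonds have $q_j\le C/\Delta$ and, by (3), $|a_j|\ge1/2$.

**Lemma 1.** *Let $\phi\in\Sigma$, $|\operatorname{Re}t|\le T+1$ and $|\operatorname{Im}t|\le1/D$. Let $V$ be complex with $|V|\le V_0+1$, and let $|z_j|\le2q_j^{-1/2}$. Then*

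$$
|G_B|\le C^{|B|},\qquad|\partial_tG_B|\le C^{|B|}\sqrt\Delta .
$$

*Proof.* Let $H_0=-\Delta\sum_j\cos(\omega j+\operatorname{Re}\phi)\tilde n_j$. The other diagonal terms of $H$ are local and $O(1)$, and $[H_0,A_j]=e_jA_j$. For $|e_j|\ge1$, put $\Gamma_j=z_j(A_j-A_j^\dagger)/(2e_j)$. Then

$$
[H_0,\Gamma_j]=\tfrac12z_j(A_j+A_j^\dagger),\qquad\|\Gamma_j\|\le(2/|e_j|)^{1/2}.
$$

Conjugation by $e^{\Gamma_j}$ therefore cancels the hopping on bond $j$, leaving a two-site remainder of size $O(|z_j|\,\|\Gamma_j\|)=O(1)$.

We apply these conjugations in three layers of disjoint bonds: first the nonresonant even bonds, then the nonresonant odd bonds, and finally the resonant bonds with $|e_j|\ge1$. In the first two layers $\|\Gamma_j\|=O(\Delta^{-1/2})$. A neighbouring hopping term not yet removed has norm $O(\Delta^{1/2})$, so it changes by $O(1)$. In the third layer, all hopping terms outside the layer are already $O(1)$. In every layer, bounded local terms remain bounded and local.

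Thus $U^{-1}HU=H_0+W$, with $\|W\|\le C|B|$ and $\|U^{\pm1}\|\le C^{|B|}$. Since $H_0$ is Hermitian,

$$
\|e^{-itH}\|\le C^{|B|}\exp\big(|\operatorname{Im}t|\,\|H_0\|+|t|\,\|W\|\big)\le C^{|B|},
$$

after enlarging $C$. The second bound follows from $\|H|0\rangle\|\le C|B|\sqrt\Delta$. ∎

Define connected amplitudes by

$$
G_{[i,j]}=\sum_{l=i}^jG_{[i,l-1]}\,b_{[l,j]},\qquad\text{equivalently}\qquad b_B=\sum(-1)^{r-1}G_{B_1}\cdots G_{B_r}. \tag{5}
$$

The second sum runs over partitions of $B$ into consecutive intervals. In particular, $b_{\{j\}}=a_j$. Call $S\subset B$ *admissible* if it contains both ends of $B$ and never omits two consecutive bonds.

**Lemma 2.** *Let $B=[j,j+k]$ with $k\ge1$, let all $z_l=1$, and let $|V|\le V_0$. For $\phi$ and $t$ as in Lemma 1,*

$$
|b_B|\le C^k\max_{S\ \rm admissible}\ \prod_{l\in S}q_l,\qquad |b_B|+|\partial_tb_B|+|\partial_Vb_B|\le(C\Delta^{-1/8})^k. \tag{6}
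$$

*Proof.* By (5), $b_B(z)$ obeys the bounds of Lemma 1. It is even in each $z_l$, because conjugation by $\prod_{x\le l}(-1)^{\tilde n_x}$ reverses the sign of $z_l$ alone.

If $z_l=z_{l+1}=0$, site $l+1$ stays empty, and all amplitudes factorize across the cut between these two bonds. Partitions with and without that cut then cancel in (5), so $b_B=0$. The same happens if $z$ vanishes on an end bond.

Hence only monomials $\prod z_l^{2\nu_l}$ with admissible support occur. By Cauchy's inequality, their coefficients are at most $C^k\prod(q_l/4)^{\nu_l}$. Summing them gives the first bound. The same argument applies to $\partial_Vb_B$, and to $\partial_tb_B$ with an extra factor $\sqrt\Delta$.

An admissible set has $|S|\ge1+k/2$, and no two successive elements of it are both resonant. It therefore contains at least $\lfloor|S|/2\rfloor\ge\max(1,k/4)$ nonresonant bonds. Since $\max(1,k/4)-1/2\ge k/8$, the second bound follows. ∎

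### 3.4. Accuracy of the two-site approximation

*Proof of Theorem 1.* Consider a line $\operatorname{Im}\phi=y$ in $\Sigma$ on which all $|a_j|\ge C_1/\Delta$, with $C_1$ large. For $B=[n-k,n]$, put $\beta_B=b_B/\prod_{l\in B}a_l$.

If $k\le11$, then $B$ contains at most one resonant bond. Since $q_l\ge c/\Delta$ for every bond, Lemma 2 gives

$$
|\beta_B|\le\frac C\Delta\sum_{l\in B}\frac{q_l}{|a_l|}\le\frac C{C_1}. \tag{7}
$$

If $k\ge12$, then $B$ contains $r\le1+k/12$ resonant bonds. Every admissible set satisfies $|S|-2r\ge k/3-1\ge k/4$, so $|\beta_B|\le(C\Delta^{-1/4})^k$. For large $C_1$ and $\Delta$, we conclude that $\sum_{k\ge1}2^k|\beta_{[n-k,n]}|\le1/2$.

By (5), the ratios $\rho_n=G_{[1,n]}/(a_nG_{[1,n-1]})$ satisfy

$$
\rho_n=1+\sum_{k\ge1}\frac{\beta_{[n-k,n]}}{\rho_{n-1}\cdots\rho_{n-k}} .
$$

Induction gives $|\rho_n-1|\le\sum_k2^k|\beta_{[n-k,n]}|\le1/2$. In particular, **$G_L$ has no zero on this line**.

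The phase average of $q_l$ is $O(\Delta^{-1}\log\Delta)$. By (4) and the bound $|a_l|\ge C_1/\Delta$, the same is true of $q_l/|a_l|$. Let $w(y)$ be the mean of $\log|a_j|$ over bonds and over the line. Averaging (7), and adding the $O(\Delta^{-3})$ contribution from $k\ge12$, we obtain

$$
|u_L(t,y)-w(y)|\le C\Delta^{-2}\log\Delta . \tag{8}
$$

If $|t-t_m|\ge C_2/\Delta$ for all $m$, with $C_2$ large, then (8) applies at $y=0$. Otherwise $|\operatorname{Im}\theta_*|=O(\Delta^{-2})$, and (8) applies at $y=\pm y_1$ and $y=2y_1$, where $y_1=C_3/\Delta^2$ with $C_3$ large. Convexity gives

$$
2u_L(t,y_1)-u_L(t,2y_1)\le u_L(t,0)\le\tfrac12\big[u_L(t,y_1)+u_L(t,-y_1)\big]. \tag{9}
$$

Each $a_j$ is even in $\theta_j$ and has two zeros in $\Sigma$, so Jensen's formula gives $|w'|\le1$. Thus (8) holds at $y=0$ in all cases.

It remains to evaluate $w(0)$. The variable $x=D\cos\theta$ has density $1/(\pi\sqrt{D^2-x^2})$, which equals $(1+O(x^2/D^2))/(\pi D)$ for $|x|\le D/2$. The function $-\log|a|^2$ is locally integrable, uniformly in $t$, and is $O(\delta^{-2})$ at infinity. Hence $-2w(0)=F(t)/D+O(D^{-2})$. ∎

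### 3.5. Dressed two-level systems

Set $\mu=\Delta^{-1/16}$ and define a matrix $M$ by

$$
M_{jj}=a_j,\qquad M_{j,j+k}=\mu^{-k}b_{[j,j+k]}\quad(k\ge1),\qquad M_{j+1,j}=-\mu,
$$

with all other entries zero. Expanding the determinant along its last column reproduces (5). Therefore

$$
G_L=\det\,(M_{ij})_{1\le i,j\le N}. \tag{10}
$$

We now regard $M$ as an infinite matrix. The boundary term for even $L$ affects only the last column in (10), and is treated in Lemma 4.

The entries have the form $M_{j,j+k}=M_k(\theta+j\omega)$, with $\theta=\phi+\omega/2$. We consider functions holomorphic inside $\Sigma$ and continuous on it. They depend on parameters $p=(t,V)\in I_m\times\mathcal V$, where $\mathcal V\subset[-V_0,V_0]$, and are $C^1$ in $t$ and Lipschitz in $p$. Let $|f|_*$ be the supremum of $f$ plus its Lipschitz constant in $p$. The norms

$$
\|M\|_s=\sum_ke^{s|k|}\,|M_k|_*
$$

are complete and submultiplicative. By Lemma 2,

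$$
M=a+K,\qquad |a|_*\le C,\qquad\|K\|_2\le\varepsilon_0:=\Delta^{-1/20}.
$$

Suppose a diagonal $d$ satisfies $|d-a|_*\le2\varepsilon_0$. By (4) and Rouché's theorem, it has exactly two zeros $\theta^\pm$ in $\Sigma$, both simple. The implicit function theorem, applied in the variables $D(\theta\mp\theta_*)$, gives

$$
|D(\theta^\pm\mp\theta_*)|_*\le C\varepsilon_0,\qquad |d(\theta)|\ge c\min\big(1,D\operatorname{dist}(\theta,\{\theta^+,\theta^-\})\big). \tag{11}
$$

In particular, $|\operatorname{Im}\theta^\pm|\le y_0/2$. Evaluation at $\theta^\pm+k\omega$ is a bounded operation for $|\cdot|_*$. Indeed, the Cauchy factor $CD$ for a $\theta$-derivative is compensated by the Lipschitz constant $C/D$ of $\theta^\pm$.

**Lemma 3.** *There is a set $\mathcal V_\infty$, whose complement in $[-V_0,V_0]$ has measure at most $\mathcal E$, such that on $I_m\times\mathcal V_\infty$*

$$
M=P\,d\,Q,\qquad d\text{ diagonal},\qquad|d-a|_*\le2\varepsilon_0,\qquad\|P-1\|_1+\|Q-1\|_1\le C\varepsilon_0^{4/5}.
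$$

*On all of $I_m\times[-V_0,V_0]$, there is a representation $M=P(d+\hat K)Q$ with the same bounds and with $\|\hat K\|_1\le\mathcal E$.*

*Proof.* Define

$$
\varepsilon_n=\varepsilon_0^{(3/2)^n},\qquad\gamma_n=\varepsilon_n^{1/10},\qquad s_n=1+2^{-n},\qquad k_n=\lceil2^{n+1}\log(1/\varepsilon_n)\rceil .
$$

Note that $k_n\le3\log^3(1/\varepsilon_n)$. At step $n$ we have a matrix $d+K$ with $|d-a|_*\le\sum_{l<n}\varepsilon_l$ and $\|K\|_{s_n}\le\varepsilon_n$.

*Elimination.* Assume for the moment that

$$
|d(\theta^\pm+k\omega)|\ge\gamma_n\qquad\text{for }0<|k|\le k_n. \tag{12}
$$

For these $k$, set

$$
X_k(\theta)=-\sum_{\sigma=\pm}\frac{K_k(\theta^\sigma)}{d(\theta^\sigma+k\omega)}\,\frac{e^{i\theta}-e^{i\theta^{-\sigma}}}{e^{i\theta^\sigma}-e^{i\theta^{-\sigma}}},\qquad
Y_k(\theta)=-\frac{K_k(\theta)+X_k(\theta)\,d(\theta+k\omega)}{d(\theta)} .
$$

All other components of $X$ and $Y$ are zero. The numerator of $Y_k$ vanishes at $\theta^\pm$, so $Y_k$ is holomorphic. On $\partial\Sigma$ we have $|d|\ge c$. The maximum principle, applied to $Y_k$ and to its difference quotients in $p$, shows that $Y_k$ belongs to our class and that

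$$
\|X\|_{s_n}+\|Y\|_{s_n}\le C\gamma_n^{-2}\varepsilon_n=C\varepsilon_n^{4/5}.
$$

No width of the strip is lost in this step.

By construction, $Xd+dY$ cancels the components of $K$ with $0<|k|\le k_n$. Write $K_0$ for the diagonal of $K$, and $K^>$ for its part with $|k|>k_n$. Then

$$
(1+X)(d+K)(1+Y)=(d+K_0)+K',\qquad K'=K^>+XK+KY+X(d+K)Y .
$$

It follows that $\|K'\|_{s_{n+1}}\le\varepsilon_n^2+C\varepsilon_n^{8/5}\le\varepsilon_{n+1}$, which closes the induction.

*Small divisors.* By (11), condition (12) holds if each $\theta^\sigma+k\omega$ is at distance at least $C\gamma_n/D$ from both zeros. Its distance from $\theta^\sigma$ is at least $c_\kappa k_n^{-\tau}$, which is always sufficient.

For the distance from the other zero, consider $\Theta(p)=D(\theta^+-\theta^-)$. By (4) and (11),

$$
\Theta=\pi D+2\big(V+iv_m(t)\big)+O(\varepsilon_0)
$$

in the norm $|\cdot|_*$. Since $v_m'\ge1/4$, this gives $|\Theta(p)-\Theta(p')|\ge|V-V'|$, even when $t\ne t'$.

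Fix $k$, and consider the values of $V$ for which

$$
\operatorname{dist}\big(\Theta-Dk\omega,\ 2\pi D\mathbb Z\big)<C\gamma_n\quad\text{for some }t\in I_m .
$$

They lie in one interval of length $O(\gamma_n)$. We discard these intervals for all $|k|\le k_n$, so that (12) holds for every remaining $V$ and all $t\in I_m$.

A violation also requires $|\sin k\omega|\le C/D$ with $k\ne0$, and hence $|k|\ge c\Delta^{1/\tau}$. Nothing is discarded before the first step $n_*$ at which $k_{n_*}\ge c\Delta^{1/\tau}$. At that step, $\log(1/\varepsilon_{n_*})\ge c\Delta^{1/(3\tau)}$. After decreasing the constant in $\mathcal E$, the total discarded measure is

$$
\sum_{n\ge n_*}Ck_n\gamma_n\le\mathcal E .
$$

On the remaining set, the products of the factors $(1+X)^{-1}$ and $(1+Y)^{-1}$ converge in $\|\cdot\|_1$. This proves the first statement. Stopping at step $n_*$ proves the second. ∎

### 3.6. Thermodynamic limit and cusps

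We must still show that the ends of the chain do not alter the rate. Define

$$
\langle M\rangle=\int_0^{2\pi}M_0(\theta+iy)\,\frac{d\theta}{2\pi}.
$$

This trace is cyclic, and it is independent of $y$ in any strip of holomorphy.

**Lemma 4.** *Fix $(t,V)$, and suppose that $M=PdQ$ on a closed substrip of $\Sigma$ around the line $\operatorname{Im}\theta=y$. Assume that:*

- *$d$ is diagonal, has no zeros, and satisfies $|d|\le C$;*
- *the mean of $|d|^{-1/2}$ on the line is at most $C$;*
- *$P$ and $Q$ are within $\varepsilon'=C\Delta^{-1/40}$ of the identity in $\|\cdot\|_1$, where only suprema are needed in the norm.*

*Then*

$$
u(t,y):=\lim_{L\to\infty}u_L(t,y)=\operatorname{Re}\langle\log P+\log Q\rangle+\int_0^{2\pi}\log|d(\theta+iy)|\,\frac{d\theta}{2\pi}. \tag{13}
$$

*Proof.* A subscript $N$ denotes restriction to $[1,N]$. Let $h_i=\min(i,N+1-i)$. The matrix in (10) equals $P_Nd_NQ_N+R$.

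The remainder $R$ contains the terms $\sum_{l\notin[1,N]}P_{il}d_lQ_{lj}$ and, for even $L$, the change in the last column. That change is $O(q_N)$ on the diagonal by (3), and $O(\varepsilon_0e^{-(N-i)})$ above it by (6). Hence

$$
|R_{ij}|\le C(\varepsilon'+q_N)\,e^{-h_i-h_j}.
$$

By the Neumann series, $R'=P_N^{-1}RQ_N^{-1}$ obeys the same bound. We obtain

$$
G_L=\det P_N\,\det Q_N\,\Big(\prod_{j=1}^Nd_j\Big)Z_N,\qquad Z_N=\det(1+d_N^{-1}R').
$$

Expand $\operatorname{tr}\log P_N$ in powers of $P_N-1$. It differs from $\sum_{j=1}^N(\log P)_{jj}$ only by paths that leave $[1,N]$, and their total weight is $O(1)$. The same holds for $Q$. It therefore suffices to show that the mean of $\log|Z_N|$ on the line is bounded in $N$.

The functions $Z_N$ are holomorphic on the substrip and bounded there uniformly in $N$, since $|Z_N|\le\exp\sum_{ij}|R'_{ij}/d_i|$. By Markov's inequality, $\sum_ie^{-h_i/2}|d_i|^{-1/2}\le C$ on at least half of the line. Bond $N$ is nonresonant on at least two thirds of it. At a point common to both sets,

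$$
\sum_{ij}|R'_{ij}/d_i|\le C(\varepsilon'+\Delta^{-1})\le\tfrac14,\qquad\text{and so}\quad|Z_N|\ge\tfrac12 .
$$

By Montel's theorem, every subsequence of $Z_N$ has a further subsequence converging locally uniformly to a function that is not identically zero. Factoring out the finitely many zeros near the line, by Hurwitz's theorem, shows that the means of $\log|Z_N|$ converge along it to a finite value. These means are therefore bounded. ∎

*Proof of Theorem 2.* **Regular part.** On any line where $|a|\ge c$, Lemma 4 applies to the factorization $M=a(1+a^{-1}K)$. This covers $y=0$ when $t$ lies outside the middle halves of the intervals $I_m$. It also covers $y=\pm y_*$, with $y_*=3y_0/4$, when $t\in I_m$. Define

$$
\lambda_{\rm reg}(t)=-2\big[u(t,y_*)-y_*\big].
$$

By (13) and Lemma 2, this is locally the real part of a bounded holomorphic function on complex time discs of radius $c/D$. It is thus real-analytic, and $|\lambda_{\rm reg}''|\le C\Delta^2$.

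**Singular part.** Let $t\in I_m$, and write $M=P(d+\hat K)Q$ as in Lemma 3. For $V\in\mathcal V_\infty$ take $\hat K=0$ and $\varepsilon=0$. Otherwise take $\varepsilon=\varepsilon_{n_*}$.

Consider a line with $|y|<y_0$ and $|y-\operatorname{Im}\theta^\pm|>2\sqrt\varepsilon/D$. Near it, (11) gives $d^{-1}\hat K=O(\sqrt\varepsilon)$. We can therefore apply Lemma 4 with $Q$ replaced by $(1+d^{-1}\hat K)Q$.

On $\partial\Sigma$, the function $d$ has the same winding numbers as $a$. The two winding numbers are opposite, because $a$ is even. Jensen's formula then turns (13) into

$$
u(t,y)=f(t)+\tfrac12|y-\operatorname{Im}\theta^+|+\tfrac12|y-\operatorname{Im}\theta^-|+O(\sqrt\varepsilon), \tag{14}
$$

with $f$ independent of $y$.

We extend this to $y=0$ using (9). If $\varepsilon>0$, choose $y_1=O(\sqrt\varepsilon/D)$ so that $\pm y_1$ and $2y_1$ are allowed lines. If $\varepsilon=0$, let $y_1\to0$ through allowed values. In either case, both $\limsup_L u_L(t,0)$ and $\liminf_L u_L(t,0)$ satisfy (14).

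Taking the limit along odd $L$ gives $u(t,y_*)=u(t,-y_*)$. Inserting this into (14) yields

$$
\operatorname{Im}\theta^-=-\operatorname{Im}\theta^++O(\sqrt\varepsilon),\qquad f=u(t,y_*)-y_*+O(\sqrt\varepsilon).
$$

Set $g=D\operatorname{Im}\theta^+$. We conclude that

$$
\limsup_{L\to\infty}\Big|\lambda_L-\lambda_{\rm reg}+\frac2D|g|\Big|\le C\sqrt\varepsilon .
$$

The stated bounds on $g$ follow from (4) and (11). After adjusting the constant in $\mathcal E$, this proves (a). It also proves the exact formula in (b), once the sets $\mathcal V_\infty$ are intersected over the finitely many $m$.

**Position and size of the cusp.** Let $V$ belong to this intersection. The function $g$ is strictly increasing and has a single zero $t_m^*$.

If $|t-t_m|\ge C/\Delta$ with $C$ large, Section 3.4 shows that $G_L$ has no zeros in a strip around the real axis that is independent of $L$. Then $u(t,\cdot)$ is affine near $0$, and (14) forces $g(t)\ne0$. Hence $t_m^*=t_m+O(1/\Delta)$. The slope of $\lambda$ jumps there by

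$$
-\frac{4g'(t_m^*)}{D}=-\frac2D\big(1+O(\varepsilon_0)\big).
$$

**Analyticity elsewhere.** At every other time, one of the factorizations above shows that $M$ is invertible for real $\theta$, in the weighted matrix algebra. Differentiating (13) and using cyclicity gives

$$
\lambda'(t)=-2\operatorname{Re}\langle M^{-1}\partial_tM\rangle .
$$

By Lemma 2, $M$ is holomorphic in $t$ in that algebra. Invertibility is an open condition, so the right-hand side is real-analytic. ∎

## 4. Conclusions

We have turned the two-level description of Refs. [2,3] into a theorem about the interacting chain. At order $1/\Delta$, the Loschmidt rate is the explicit function of Proposition 1, with an error that is uniform in the system size and across the cusps. For Diophantine frequencies and nearly all interaction strengths, the couplings between 2LSs do not round the cusps at all. They only displace the two zeros of the single-bond amplitude, and a dynamical transition occurs when those zeros cross the real phase axis.

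The results concern a fixed time interval and sufficiently large $\Delta$, and we have not estimated the threshold numerically. They do not address the long-time dephasing or the imbalance studied in Refs. [2,3]. Theorem 2 needs a Diophantine frequency, so the rational value $\kappa=0.721$ is covered only by Theorem 1.

A prescribed interaction such as $V=J$ is always covered by Theorems 1 and 2(a), but it may be exceptional for part (b) at some values of $\Delta$. The exceptional set arises when a lattice translation brings the two zeros close together. Whether the cusp is then actually rounded, within the bound of part (a), remains open.

## References

[1] D. A. Abanin, E. Altman, I. Bloch, M. Serbyn, Rev. Mod. Phys. 91 (2019) 021001.

[2] L. Benini, P. Naldesi, R. A. Römer, T. Roscilde, New J. Phys. 23 (2021) 023030.

[3] L. Benini, P. Naldesi, R. A. Römer, T. Roscilde, Ann. Phys. 435 (2021) 168545, arXiv:2106.09384.

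[4] M. Heyl, A. Polkovnikov, S. Kehrein, Phys. Rev. Lett. 110 (2013) 135704.

[5] T. I. Vanhala, T. Ojanen, Phys. Rev. Research 5 (2023) 033178, arXiv:2209.10895.

[6] S. Lin, X. Feng, X. Tian, S. Chen, arXiv:2607.03438.

[7] R. Modak, D. Rakshit, Phys. Rev. B 103 (2021) 224310.

[8] J. C. Halimeh, N. Yegovtsev, V. Gurarie, arXiv:1903.03109.

[9] J. Zakrzewski, arXiv:2204.09454.

[10] D. S. Wild, Á. M. Alhambra, PRX Quantum 4 (2023) 020340, arXiv:2210.11490.

[11] V. E. Zakharov, A. B. Shabat, Sov. Phys. JETP 34 (1972) 62; S. V. Manakov, Sov. Phys. JETP 38 (1974) 693.

[12] J. R. Schrieffer, P. A. Wolff, Phys. Rev. 149 (1966) 491.

[13] R. Speicher, R. Woroudi, Fields Inst. Commun. 12 (1997) 267.

[14] M. R. Herman, Comment. Math. Helv. 58 (1983) 453; A. Avila, Acta Math. 215 (2015) 1.

[15] H. Widom, Adv. Math. 21 (1976) 1.

[16] J. Bellissard, R. Lima, E. Scoppola, Commun. Math. Phys. 88 (1983) 465.

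[17] J. Bourgain, Lett. Math. Phys. 51 (2000) 83.
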